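\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{thrm}[prop]{Theorem}
\newtheorem*{thrmA}{Theorem A}
\newtheorem*{propB}{Proposition B}
\newtheorem*{thrmB}{Theorem B}
\newtheorem*{thrmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand\ACA{\mathsf{ACA}_0}
\newcommand\eps{\varepsilon}
\newcommand\id{\mathrm{id}}
\newcommand\ini{\mathrm{in}}
\newcommand\inv{^{-1}}
\newcommand\IS[1]{\mathsf{I}\Sigma_{#1}}
\newcommand\om{\omega}
\newcommand\PA{\mathsf{PA}}
\newcommand\tw{\mathrm{tw}}
\newcommand\WO{\mathit{WO}}
\renewcommand\ge{\geqslant}
\renewcommand\le{\leqslant}

\begin{document}

\title{Braid combing and unprovability in Peano arithmetic}
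\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the braids obtained from the squares of the Artin generators by multiplying and combing repeatedly. We prove that they are well-ordered by the Dehornoy order, with order type~$\eps_0$. This yields a true finite statement about braids that is not provable in Peano arithmetic. Its restriction to $n$~strands is not provable in~$\IS{n-2}$.
\end{abstract}

\maketitle

Several simple mathematical statements are known to be true but unprovable in Peano arithmetic~$\PA$. Many of them rest on a well-order of type~$\eps_0$. Such an order is carried by the hydras of Kirby and Paris~\cite{KiP} and, less visibly, by the fusible numbers of Erickson, Nivasch, and Xu~\cite{ENX}. One would like to meet it in the classical structures of algebra and topology.

The braid groups~$B_n$ are natural candidates. They carry the left-invariant order of Dehornoy~\cite{Deh}, and Laver~\cite{Lav} proved that any finitely many conjugates of the generators~$\sigma_i$ generate a well-ordered monoid. Carlucci, Dehornoy, and Weiermann~\cite{CDW} deduced statements about $3$-strand braids that are unprovable in the fragment~$\IS1$ of~$\PA$, and a statement about arbitrarily many strands that is unprovable in~$\IS2$; see also the survey~\cite{Deh2}. The ordinals involved go no further. The positive monoid~$B_n^+$ has order type~$\om^{\om^{n-2}}$~\cite{Bur}, and the same ordinal appears for the dual monoid~\cite{Fro} and for all Thurston orders of finite type~\cite{Ito}. To our knowledge, no statement about the braid order has been shown to escape~$\PA$.

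In this paper we reach~$\PA$ by using one more classical operation, Artin's combing~\cite{Art}. For a pure braid~$b$, let $d_i(b)$ be the braid formed by its first $i$~strands, and put
$$\kappa_i(b)=d_{i+1}(b)\,d_i(b)\inv.$$
In~$\kappa_i(b)$, the strand~$i+1$ moves around the preceding ones, which stay straight. The \emph{combed form} of a pure $n$-strand braid is $b=\kappa_{n-1}(b)\cdots\kappa_1(b)$. We let $C$ be the smallest monoid of braids that contains $\sigma_1^2,\sigma_2^2,\dots$ and is closed under the maps~$\kappa_i$, and we put $C_n=C\cap B_n$. Write $\om_1=\om$ and $\om_{k+1}=\om^{\om_k}$. Our main result is

\begin{thrmA}
The monoid~$C$ is well-ordered by the Dehornoy order, and its order type is~$\eps_0$. For $n\ge2$, the order type of~$C_n$ is at least~$\om_{n-1}$ and less than~$\eps_0$.
\end{thrmA}

We turn this into a finite statement in the manner of H.\,Friedman, see~\cite{Smi}. For $b$ in~$C$, let $|b|$ be the length of~$b$ with respect to the letters~$\sigma_i^{\pm2}$. For $f:\mathbb N\to\mathbb N$, let $\WO_f(n)$ be the following principle:
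\begin{quote}
For every~$k$ there is an~$m$ such that no sequence $b_0>b_1>\dots>b_m$ in~$C_n$ satisfies $|b_t|\le k+f(t)$ for all~$t\le m$.
\end{quote}
Let $\WO_f$ assert that $\WO_f(n)$ holds for all~$n$. For primitive recursive~$f$, these are $\Pi^0_2$ sentences of arithmetic.

\begin{propB}
The principle~$\WO_f$ holds for every function~$f$.
\end{propB}

Taking for~$f$ the identity, we obtain

\begin{thrmB}
$(i)$ For each $n\ge3$, the principle $\WO_\id(n)$ is provable in~$\PA$, but not in~$\IS{n-2}$.

$(ii)$ The principle~$\WO_\id$ is not provable in~$\PA$.
\end{thrmB}

Thus five strands already suffice to leave~$\IS3$. The passage from provability to unprovability occurs at logarithmic growth. Let $\lg_a(t)$ be the number of digits of~$t$ in base~$a$.

\begin{thrmC}
$(i)$ The principle $\WO_{\lg_{10}}$ is provable in~$\IS1$.

$(ii)$ The principle $\WO_{\lg_2}$ is not provable in~$\PA$.
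\end{thrmC}

The definition of~$C$ mentions no tree, no ordinal, and not even the braid order. Most of the work goes into proving that $C$ is well-ordered. Laver's argument, which is based on Higman's lemma, does not suffice. Already $C_3$ needs the infinitely many generators $\sigma_1^{2k}\sigma_2^2\sigma_1^{-2k}$, and replacing one of them by a larger one can make a product smaller. In fact, the analogous monoid built from~$\sigma_i$ in place of~$\sigma_i^2$ is not well-ordered (Remark~\ref{R:False}). We use a compactness argument. A descending sequence of braids would give a sequence of arcs in the punctured disc that converges from above to an infinite path. We show that this path would spiral negatively around some punctures, and that the braids of~$C$ cannot produce such a spiral.

Section~\ref{S:Context} introduces the order, the monoid~$C$, and the action of braids on paths. Section~\ref{S:Action} establishes two properties of this action, which are used in Section~\ref{S:WO} to prove that $C$ is well-ordered. Section~\ref{S:Long} completes the proofs of the results stated above and lists some questions. The facts from logic that we use are collected in an appendix.

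\section{The braid context}
\label{S:Context}

We use Artin's generators $\sigma_1,\dots,\sigma_{n-1}$ of~$B_n$, and view the groups~$B_n$ as an increasing chain with union~$B_\infty$. Intervals $[p,q]$ are intervals of integers.

\subsection{The Dehornoy order}

A braid is \emph{$\sigma_i$-positive} if it has an expression that contains~$\sigma_i$, but neither~$\sigma_i\inv$ nor any $\sigma_j^{\pm1}$ with $j>i$. As in~\cite{CDW}, we write $b<b'$ if $b\inv b'$ is $\sigma_i$-positive for some~$i$.

\begin{thrm}
\label{T:Order}
$(i)$ \cite{Deh} The relation~$<$ is a left-invariant linear order on~$B_\infty$. If $b$ lies in $B_{n+1}\setminus B_n$, then $b$ or~$b\inv$ is $\sigma_n$-positive.

$(ii)$ \cite{Lav} We have $\sigma_ib>b$ for all~$i$ and all~$b$.
\end{thrm}

By left invariance, $gb>b$ holds whenever $g$ is a conjugate of a positive power of some~$\sigma_i$. We need Laver's theorem in the following form.

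\begin{coro}
\label{C:Laver}
Let $M$ be a monoid generated by finitely many conjugates of positive powers of the~$\sigma_i$, and let $X$ be a well-ordered set of braids. Then $MX$ is well-ordered.
\end{coro}

\begin{proof}
Consider an infinite sequence $w_kx_k$, where $w_k$ is a word in the generators of~$M$ and $x_k\in X$. On a subsequence, $x_k$ is nondecreasing. By Higman's lemma, some $w_k$ is a subword of a later~$w_l$. Then $w_kx_k\le w_lx_k\le w_lx_l$.
\end{proof}

\subsection{The monoid~$C$}

Put $s_i=\sigma_i^2$, and let $A$ be the group generated by the~$s_i$. By a theorem of Collins~\cite{Col}, see also~\cite{CrP}, it is presented by the relations $s_is_j=s_js_i$ for $|i-j|\ge2$. We use the elementary theory of such right-angled Artin groups~\cite{Cha}. A word in the letters~$s_i^{\pm1}$ is \emph{reduced} if it has minimal length among the words for the same braid. Any word can be transformed into any equivalent reduced word by commuting adjacent letters and cancelling adjacent inverse letters.

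We call $u$ a \emph{prefix} of~$b$ if it is represented by an initial part of a reduced word for~$b$. The prefixes of length~$1$ are the \emph{initial letters} of~$b$, and $\ini(b)$ is the set of their indices. The initial letters commute with each other, and their product is a prefix of~$b$.

For a set~$K$ of indices, $A_K$ is the subgroup generated by the~$s_i$ with $i\in K$, and $\rho_K:A\to A_K$ is the homomorphism that erases the other generators. On~$A$ we have $d_n=\rho_{[1,n-1]}$. A \emph{$K$-splitting} of~$b$ is a decomposition $b=hr$ in which $h$ is a prefix lying in~$A_K$ and $\ini(r)\cap K$ is empty. Every prefix lying in~$A_K$ can be extended to such an~$h$. The \emph{components} of~$K$ are the maximal intervals that it contains.

\begin{lemm}
\label{L:Structure}
Let $N_n$ be the monoid generated by the braids $cs_nc\inv$ with $c\in C_n$. Then $C_{n+1}=N_nC_n$. A braid~$b$ of~$A$ lies in~$C$ if and only if $\kappa_i(b)\in N_i$ for all~$i$.
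\end{lemm}

\begin{proof}
Define $C'_1=\{1\}$ and $C'_{n+1}=N'_nC'_n$, where $N'_n$ is the monoid generated by the $cs_nc\inv$ with $c\in C'_n$. If $C'_n$ is a monoid, then $cN'_nc\inv\subseteq N'_n$ for $c\in C'_n$, so $C'_{n+1}$ is a monoid. For $b=f_n\cdots f_1$ with $f_i\in N'_i$, we have $d_{i+1}(b)=f_i\cdots f_1$, hence $\kappa_i(b)=f_i$. So $\bigcup C'_n$ is closed under combing and includes~$C$. Conversely, $cs_nc\inv=\kappa_n(cs_n)$ for $c\in C'_n$, which gives $C'_n\subseteq C$ by induction. Since $\kappa_i$ is trivial on pure $n$-strand braids for $i\ge n$, we get $C'_n=C_n$, and both assertions follow.
\end{proof}

\begin{lemm}
\label{L:Prefix}
Every prefix of a braid of~$C$ lies in~$C$.
\end{lemm}

\begin{proof}
Call a word admissible if all its initial parts represent elements of~$C$. Products of admissible words are admissible. If $w$ is an admissible word for an element of~$C_n$ with indices below~$n$, then $ws_nw\inv$ is admissible, because its initial parts represent $u$ or $(ws_nw\inv)u$, with $u$ an initial part of~$w$. By Lemma~\ref{L:Structure}, every element of~$C$ therefore has an admissible word.

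Cancellations preserve admissibility. For commutations, assume that $u$, $ux$, and $uxx'$ lie in~$C$, where $x=s_i^{\pm1}$, $x'=s_j^{\pm1}$, and $|i-j|\ge2$. By definition of~$\kappa_l$, multiplying on the right by a letter of index other than~$l$ does not change~$\kappa_l$. Hence $\kappa_l(ux')=\kappa_l(u)$ for $l\ne j$, and $\kappa_j(ux')=\kappa_j(uxx')$. So $ux'$ lies in~$C$ by Lemma~\ref{L:Structure}. Thus all reduced words for elements of~$C$ are admissible.
\end{proof}

If $v_0,\dots,v_r$ are words with indices below~$n$, and $c_l=v_0\cdots v_{l-1}$, then
\begin{equation}
\label{E:Factors}
v_0s_nv_1\cdots s_nv_r=g_1\cdots g_r\,c_{r+1},\qquad\text{where } g_l=c_ls_nc_l\inv.
\end{equation}
The sequence $(g_1,\dots,g_r)$ is unchanged by commutations and cancellations, so it depends only on the braid. We call its entries the \emph{factors} of the braid. The factors of a product of generators of~$N_n$ are these generators.

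By the two lemmas, a reduced word represents an element of~$C_{n+1}$ if and only if it has the form on the left of~\eqref{E:Factors} with all~$c_l$ in~$C_n$. So membership in~$C$ is primitive recursive. For instance, $C_3$ is described by the words in $s_1,s_1\inv,s_2$ in which no initial part has more letters~$s_1\inv$ than letters~$s_1$.

\begin{lemm}
\label{L:Negative}
Let $I=[p,q]$ and $h\in A_I$, and assume that $u$ and~$uh$ lie in~$C$.

$(i)$ The reduced words for $\rho_I(u)h$ contain no~$s_q\inv$.

$(ii)$ A reduced word for~$h$ contains at most $|u|$ letters~$s_q\inv$, and they precede all letters~$s_q$.
\end{lemm}

\begin{proof}
For $b\in C$, the braid $d_{q+1}(b)$ lies in $N_qC_q$, so it has an expression without~$s_q\inv$. Hence the reduced words for~$\rho_I(b)$ contain no~$s_q\inv$. Taking $b=uh$ gives~$(i)$. Taking also $b=u$ and reducing the product $h=\rho_I(u)\inv\rho_I(uh)$ gives~$(ii)$.
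\end{proof}

\begin{rema}
\label{R:False}
By Lemma~\ref{L:Structure}, $C$ is the smallest monoid that contains $c\sigma_n^2c\inv$ whenever it contains a braid~$c$ of~$B_n$. Replace $\sigma_n^2$ by~$\sigma_n$ in this description. The resulting monoid contains all~$\sigma_i$ and all $g_k=\sigma_1^k\sigma_2\sigma_1^{-k}$. Conjugation by $b=\sigma_2\sigma_1\sigma_3\sigma_2$ exchanges $\sigma_1$ and~$\sigma_3$. So the monoid contains the braids
$$g_k\sigma_1\sigma_3g_k\,b=\sigma_1^k\,b\,\sigma_1^{-k}\,b=b^2\sigma_1^k\sigma_3^{-k},$$
which form an infinite descending sequence.
\end{rema}

\subsection{Paths}

Fix $n\ge1$. Consider a disc with $n+1$ punctures on its horizontal diameter. They cut the diameter into segments numbered $0,\dots,n+1$. Let $y_i$ be the arc that runs from the top point of the disc to the bottom point through segment~$i$. A \emph{path} is a nonempty freely reduced word $y_{i_1}y_{i_2}\inv y_{i_3}y_{i_4}\inv\cdots$, finite or infinite. We identify it with its sequence of \emph{letters} $i_1i_2i_3\cdots$, which lists the segments crossed, in the style of the cutting sequences of~\cite{FGRRW}. A path \emph{meets} a set of letters if it contains one of them, and \emph{avoids} the set otherwise.

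The group~$B_{n+1}$ acts on paths as the mapping class group of the punctured disc. This action is the restriction of an action by automorphisms on the free group with basis $y_0,\dots,y_{n+1}$. The generator~$\sigma_i$ fixes~$y_j$ for $j\ne i$ and sends $y_i$ to $y_{i+1}y_i\inv y_{i-1}$. Thus
\begin{equation}
\label{E:Action}
s_i^k(y_i)=(y_{i+1}y_{i-1}\inv)^k\;y_i\;(y_{i+1}\inv y_{i-1})^k\qquad(k\in\mathbb Z).
\end{equation}
When \eqref{E:Action} is substituted in a path, no letter~$i$ cancels, and the part before the first~$i$ is multiplied by a word of length~$2|k|$. Hence $s_i$ fixes a path if and only if the path avoids~$i$.

We order finite paths as follows. Add a symbol~$*$ at both ends of each path, the initial one having position~$0$. Arrange $*,0,1,\dots,n+1$ on a circle. Suppose that two paths first differ at position~$t$. Go around the circle, starting from their common symbol at position~$t-1$. The path whose $t$th symbol is met first is the smaller one if $t$ is odd, and the larger one if $t$ is even.

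The universal cover of the punctured disc is a planar tree of half-discs, and this is the order in which the endpoints of the lifted paths appear along its boundary. So the next statement is the Nielsen--Thurston construction. Its direction is fixed by the inequality $\sigma_iy_i>y_i$.

\begin{prop}[{\cite[Section~2]{ShW}}]
\label{P:NT}
The action of~$B_{n+1}$ preserves the order of finite paths, and $\sigma_iz\ge z$ holds for every finite path~$z$.
\end{prop}

It follows that $gz\ge z$ for every conjugate~$g$ of an~$s_i$. For $q\le n$, the group~$B_q$ fixes~$y_q$, so every $\sigma_q$-positive braid increases~$y_q$. With Theorem~\ref{T:Order}$(i)$, we get for $b,b'\in B_{q+1}$
\begin{equation}
\label{E:Compare}
\begin{aligned}
by_q<b'y_q&\iff b\inv b'\text{ is $\sigma_q$-positive},\\
by_q=b'y_q&\iff b\inv b'\in B_q.
\end{aligned}
\end{equation}

Convergence of paths means letter by letter convergence. Automorphisms of a free group extend continuously to infinite words, so the action commutes with limits. The paths with a given beginning form an interval of the order. Hence every strictly monotone sequence of finite paths converges to an infinite path, and two strictly increasing sequences that are cofinal in each other have the same limit.

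\section{The action of reduced words on paths}
\label{S:Action}

In this section, $n$ is fixed, braids lie in~$A_{[1,n]}$, and $I=[p,q]$ is a subinterval of~$[1,n]$. We relate the beginning of a reduced word~$w$ to the beginning of the path~$wy_m$, where $m\in[1,n]$.

\subsection{First crossings}

An \emph{$I$-block} of a path is a maximal run of letters that are all less than~$p$, or all greater than~$q$. It is \emph{short} if it is the single letter~$p-1$ or the single letter~$q+1$. Put $I^\perp=[1,n]\setminus[p-1,q+1]$.

\begin{lemm}
\label{L:Blocks}
A braid of~$A_{I^\perp}$ acts on a finite path by keeping the letters of~$I$ and replacing each $I$-block with a block on the same side of~$I$. Short blocks are unchanged, and other blocks do not become short. In each block, the number of occurrences of each letter keeps its parity.
\end{lemm}

\begin{proof}
Such a braid preserves the subgroups $\langle y_i\mid i<p\rangle$ and $\langle y_i\mid i>q\rangle$, and fixes $y_{p-1},\dots,y_{q+1}$. By~\eqref{E:Action}, it acts trivially on the abelianization of the free group.
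\end{proof}

\begin{lemm}
\label{L:Simple}
A path $wy_m$ has no three consecutive letters $i\,j\,i$ with $|i-j|=1$.
\end{lemm}

\begin{proof}
The path is the crossing sequence of an embedded arc with both ends on the boundary. The subarc $i\,j\,i$ and a piece of segment~$i$ would bound a disc containing one puncture, and one of the two continuations of the subarc would enter this disc. There it can only cross the segments $j$ and~$i$ alternately. So it always crosses segment~$i$ in the direction in which it entered, and it never leaves the disc.
\end{proof}

The next result is a ping-pong statement. The exponent~$2$ leaves little room for cancellation, and we keep track of the first crossing of a segment only.

\begin{prop}
\label{P:First}
Assume that $j\in\ini(w)$ and that $z=wy_m$ contains~$j$.

$(i)$ The first~$j$ in~$z$ has two neighbours, one smaller than~$j$ and one larger.

$(ii)$ For each $i\in\{j-1,j+1\}$, either $i$ occurs before the first~$j$, or the first~$j$ is immediately followed by the short $\{j\}$-block~$i$.
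\end{prop}

\begin{proof}
We use induction on~$|w|$. Put $L=j-1$ and $R=j+1$. Blocks will be $\{j\}$-blocks. Splitting with respect to $\{j\}\cup\{j\}^\perp$ gives a reduced decomposition $w=hs_j^kw'$ with $k\ne0$, $h\in A_{\{j\}^\perp}$, and $\ini(w')\subseteq\{L,R\}$. We assume that $w'=1$ or $R\in\ini(w')$. The remaining case is obtained by exchanging ``smaller'' and ``larger'' throughout.

Put $z'=w'y_m$. This path contains~$j$. By Lemma~\ref{L:Blocks}, it suffices to prove that $s_j^kz'$ satisfies~$(i)$ and the following stronger form of~$(ii)$.
\begin{quote}
$(ii')$ For each $i\in\{L,R\}$, either some block before the first~$j$ contains an odd number of letters~$i$, or the first~$j$ is immediately followed by the short block~$i$.
\end{quote}
Write $z'=\pi\,j\,e\,\pi'$, where $\pi$ avoids~$j$ and $e$ is the longest possible word in $L$ and~$R$. By~\eqref{E:Action}, $s_j^k$ replaces the displayed~$j$ with $c\,j\,c$, where $c$ is $(LR)^{|k|}$ or $(RL)^{|k|}$. In both cases below, $\pi'$ does not begin with~$j$. Since letters other than $L,j,R$ never cancel under~$s_j^k$, the path $s_j^kz'$ then begins with
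$$[\pi c]\;j\;[ce],$$
followed by the first letter of~$\pi'$ if there is one. Here brackets denote free reduction.

\smallskip
\emph{Case 1: $\pi$ avoids~$R$.} This includes the case $w'=1$. If $e$ contains~$R$, then it contains the first~$R$ of~$z'$. That letter is preceded by a smaller one, so by~$(i)$ for~$w'$ it is followed by a larger one. Hence $e$ is empty, $L$, $R$, or~$LR$, and in the last two cases $\pi'$ begins with a letter larger than~$R$. By Lemma~\ref{L:Simple}, $\pi'$ does not begin with~$j$.

No~$R$ cancels in~$\pi c$. So $[\pi c]$ ends with the last letter of~$c$, and it has a block with exactly one~$R$. This gives $(ii')$ for $i=R$.

Suppose $c=(LR)^{|k|}$. For each of the four values of~$e$, the first~$j$ is followed by~$L$ and then by a letter larger than~$j$. So it is preceded by~$R$ and followed by the short block~$L$.

Suppose $c=(RL)^{|k|}$. The first~$j$ is preceded by the short block~$L$. It is followed by~$R$, unless $|k|=1$ and $e=LR$, in which case it is followed by a letter larger than~$R$. So $(i)$ and~$(ii')$ hold for both values of~$c$.

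\smallskip
\emph{Case 2: $\pi$ contains~$R$.} By~$(ii)$ for~$w'$, the first~$R$ of~$z'$ is the last letter of~$\pi$, and the letter after the first~$j$, if any, is at least~$R$. By Lemma~\ref{L:Simple}, it is larger than~$R$. So $e$ is empty, and $\pi'$ does not begin with~$j$. By~$(i)$ for~$w'$, we have $\pi=\pi_1R$, where $\pi_1$ ends with a letter larger than~$R$. Thus $s_j^kz'$ begins with $\pi_1[Rc]\,j\,c$. For both values of~$c$, the first~$j$ lies between the short blocks $L$ and~$R$, in some order. This gives $(i)$ and~$(ii')$.
\end{proof}

\begin{coro}
\label{C:First}
Assume that $w_ky_m$ converges to~$\xi$ and that $j\in\ini(w_k)$ for all~$k$. If $\xi$ contains~$j$, then it contains $j-1$ and~$j+1$.
\end{coro}

\begin{proof}
In~$w_ky_m$, both letters occur at most one place after the first~$j$.
\end{proof}

\subsection{Twisting}

We now measure how far a path spirals around the punctures adjacent to the segments of~$I$ before it passes between them.

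\begin{defi}
Let $z$ be a path that meets $I=[p,q]$. Write $z=\pi\,e\,i\cdots$, where $i$ is its first letter in~$I$, and $e$ is the longest possible word in $p-1$ and~$q+1$. We call $\pi$ the \emph{$I$-entry} of~$z$. We put $\tw_I(z)=|e|$ if the letters $q+1$ of~$e$ have odd positions in~$z$ and its letters~$p-1$ have even positions, and $\tw_I(z)=-|e|$ otherwise. For $h\in A_I$, we put $\tau_I(h)=\tw_I(hy_q)$.
\end{defi}

The function~$\tau_I$ is a variant of the Dehornoy floor, see~\cite{MaN}.

\begin{lemm}
\label{L:Twist}
Let $z,z'$ be finite paths that meet~$I$, and let $h\in A_I$.

$(i)$ The path $hz$ meets~$I$ and has the same $I$-entry as~$z$.

$(ii)$ If $z$ and~$z'$ have the same $I$-entry and $\tw_I(z)<\tw_I(z')$, then $z<z'$.

$(iii)$ We have $\tw_I(hz)\ge\tw_I(z)+\tau_I(h)-2$.
\end{lemm}

\begin{proof}
$(i)$ The entry is followed by a maximal run of letters from $[p-1,q+1]$ that meets~$I$. The braid~$h$ preserves $\langle y_{p-1},\dots,y_{q+1}\rangle$ and fixes every~$y_i$ with $i\notin I$. So it fixes the entry and replaces this run by another one that meets~$I$.

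$(ii)$ At the first difference, the two letters lie in different sets among $\{p-1\}$, $I$, and $\{q+1\}$, and the preceding symbol is not in~$I$. So they are compared in the natural order at an odd position, and in the reverse order at an even position. This agrees with the sign in the definition of~$\tw_I$.

$(iii)$ Let $\Theta=(\sigma_p\cdots\sigma_q)^{q-p+2}$ be the full twist. It commutes with~$h$. It fixes $y_i$ for $i\notin I$, and sends $y_i$ to $y_{q+1}y_{p-1}\inv\,y_i\,y_{q+1}\inv y_{p-1}$ for $i\in I$. So it preserves $I$-entries and adds~$2$ to~$\tw_I$.

Let $\pi$ be the entry of~$z$. Put $z_0=\pi y_q$ if $|\pi|$ is even, and $z_0=\pi y_{p-1}\inv y_q$ if $|\pi|$ is odd. The path~$hz_0$ is obtained by replacing the final~$y_q$ with~$hy_q$, so $\tw_I(hz_0)=\tw_I(z_0)+\tau_I(h)$. Choose $k\in\mathbb Z$ with
$$\tw_I(z)-2\le\tw_I(\Theta^kz_0)<\tw_I(z).$$
By~$(ii)$ we have $\Theta^kz_0<z$, hence $\Theta^khz_0<hz$. By $(i)$ and~$(ii)$, we deduce
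$$\tw_I(hz)\ge\tw_I(\Theta^khz_0)=\tw_I(\Theta^kz_0)+\tau_I(h)\ge\tw_I(z)+\tau_I(h)-2.\qedhere$$
\end{proof}

\begin{prop}
\label{P:Gate}
If $w=hr$ is an $I$-splitting and $wy_m$ meets~$I$, then
$$\tw_I(wy_m)\ge\tau_I(h)-6.$$
\end{prop}

\begin{proof}
By Lemma~\ref{L:Twist}, the path~$ry_m$ meets~$I$, and it suffices to prove $|\tw_I(ry_m)|\le4$. Let $r=h'r'$ be an $I^\perp$-splitting. An initial letter of~$r'$ with index in~$I$ would be an initial letter of~$r$, so $\ini(r')\subseteq\{p-1,q+1\}$.

If $r'=1$, then $m\in I$ and $ry_m=y_m$. Otherwise, take $j\in\ini(r')$. By Proposition~\ref{P:First}$(ii)$, the path $r'y_m$ contains at most one~$j$ before its first letter in~$I$. By Lemma~\ref{L:Blocks}, the path $ry_m$ contains at most one short $I$-block~$j$ before its first letter in~$I$. In the alternating word~$e$ that defines $\tw_I(ry_m)$, all letters except possibly the first are short blocks. Hence $|e|\le4$.
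\end{proof}

\section{Well-foundedness of~$C$}
\label{S:WO}

We keep the notation of Section~\ref{S:Action}. We first study infinite words, and then apply the result to the limit of a descending sequence.

\subsection{Infinite reduced words}

An infinite word is called reduced if its finite initial parts are.

\begin{lemm}
\label{L:Ray}
Let $v_0s_qv_1s_qv_2\cdots$ be an infinite reduced word, where the words~$v_l$ have indices in $[p,q-1]$, and assume that every index of $I=[p,q]$ occurs infinitely often. Let $c\in B_q$, and put
$$u_l=v_0s_q\cdots v_{l-1}s_q,\qquad c_l=cv_0\cdots v_{l-1},\qquad g_l=c_ls_qc_l\inv.$$
If the monoid generated by $g_1,g_2,\dots$ is well-ordered, then $\tau_I(u_l)$ tends to~$+\infty$.
\end{lemm}

\begin{proof}
By~\eqref{E:Compare}, the paths $u_ky_q$ increase strictly. Let $\zeta$ be their limit. They all have empty $I$-entry, so $\tau_I(u_k)$ is nondecreasing, and it suffices to show that $\zeta$ avoids~$I$. We prove the following for $j=q,q-1,\dots,p$.
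\begin{quote}
$(*_j)$ There is a prefix~$h$ of some~$u_k$ such that $h\inv\zeta$ avoids $[j,q]$.
\end{quote}
This is enough, since in~$(*_p)$ the path $h\inv\zeta$ is fixed by~$A_I$, hence equal to~$\zeta$.

For $k\ge l$, put $z_{l,k}=g_l\cdots g_ky_q$. These paths increase strictly with~$k$, and we have $z_{l,k}=g_lz_{l+1,k}\ge z_{l+1,k}$ for $k>l$. Suppose that, for every~$l$, some $z_{l,k}$ exceeds all the paths~$z_{l+1,k'}$. These $z_{l,k}$ would form a descending sequence, contrary to the hypothesis and~\eqref{E:Compare}. So, for some~$l$, the sequences $(z_{l,k})_k$ and $(z_{l+1,k})_k$ are cofinal in each other. Their common limit~$\eta$ is fixed by~$g_l$. Hence $c_l\inv\eta$ is fixed by~$s_q$ and avoids~$q$. Put $h=u_ls_q\inv$. Since $c_k$ fixes~$y_q$, we have
$$c_l\inv z_{l,k}=s_qv_ls_q\cdots v_{k-1}s_q\,y_q=h\inv u_ky_q.$$
Thus $h\inv\zeta=c_l\inv\eta$, which proves~$(*_q)$.

Assume that $h$ witnesses $(*_{j+1})$, where $j\ge p$. Choose~$l$ such that $h$ is a prefix of~$u_l$ and the index~$j$ occurs in the reduced words for $h\inv u_l$. Let $h\inv u_l=h'r$ be an $(I\setminus\{j\})$-splitting. Then $\ini(r)=\{j\}$, so $j$ belongs to $\ini((hh')\inv u_k)$ for all $k\ge l$. The path $(hh')\inv\zeta$ still avoids $[j+1,q]$. Indeed, the generators with index in $[j+1,q]$ fix any path with this property, and those with index below~$j$ insert no letter above~$j$. By Corollary~\ref{C:First}, this path also avoids~$j$. So $hh'$ witnesses~$(*_j)$.
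\end{proof}

\subsection{Descending sequences}

The next lemma will allow us to apply Laver's theorem to the generators of highest index.

\begin{lemm}
\label{L:Narrow}
Assume that there are braids $b_1,b_2,\dots$ in~$N_n$ with $b_1y_n>b_2y_n>\cdots$. Then they can be chosen so that one of the following holds.

$(a)$ The first factors of the~$b_k$ are pairwise distinct.

$(b)$ For each~$l$, the $l$th factor of~$b_k$ is eventually constant, and these eventual values form a finite set.
\end{lemm}

\begin{proof}
We try to make the first factor constant by passing to a subsequence, then the second factor, and so on. As the~$b_k$ are distinct, at most one of them runs out of factors at each stage. If this fails at stage~$l$, we pass to a subsequence whose $l$th factors are pairwise distinct and cancel the first $l-1$ factors. This gives~$(a)$.

Otherwise, on a diagonal subsequence, $b_k$ begins with $g_1,\dots,g_k$ for a fixed sequence $g_1,g_2,\dots$. If the~$g_l$ take finitely many values, we have~$(b)$. If not, choose $l_1<l_2<\cdots$ such that the $g_{l_i}$ are pairwise distinct, and put $b'_i=(g_1\cdots g_{l_i-1})\inv b_{l_i}$. These braids lie in~$N_n$ and satisfy~$(a)$, and we have
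$$b'_iy_n>g_{l_i}\cdots g_{l_{i+1}-1}\,b'_{i+1}y_n\ge b'_{i+1}y_n.\qedhere$$
\end{proof}

\begin{thrm}
\label{T:WO}
For every~$n$, the monoid~$C_n$ is well-ordered.
\end{thrm}

\begin{proof}
The monoid~$C_1$ is trivial. Assume that $C_n$ is well-ordered and that $b_1>b_2>\cdots$ lie in~$C_{n+1}$. By~\eqref{E:Compare}, the paths $b_ky_n$ are nonincreasing. If they were eventually constant, then $\kappa_n(b_k)$ would be eventually constant, and $d_n(b_k)$ would eventually descend in~$C_n$. So we may assume that they decrease strictly. Replacing $b_k$ with~$\kappa_n(b_k)$ does not change them. Hence we may assume that the~$b_k$ lie in~$N_n$ and satisfy $(a)$ or~$(b)$ of Lemma~\ref{L:Narrow}. Both conditions pass to subsequences.

\smallskip
\emph{Step 1: passing to the limit.} We use the normal form of Cartier and Foata~\cite{CaF}. The first \emph{layer} of a braid is the product of its initial letters, the second layer is the first layer of what remains, and so on. There are finitely many possible layers, and $|b_k|$ tends to infinity. So, on a subsequence, the $t$th layer of~$b_k$ is eventually equal to a fixed nontrivial layer~$F_t$, for every~$t$. By Lemma~\ref{L:Prefix}, all prefixes of the braids $F_1\cdots F_t$ lie in~$C$.

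Let $J$ be the set of indices that occur in infinitely many~$F_t$. Choose~$t_0$ such that the layers after~$F_{t_0}$ use only indices from~$J$, and put $u=F_1\cdots F_{t_0}$. For each component $I=[p,q]$ of~$J$, the letters of these later layers with index in~$I$ commute with all their other letters. They form an infinite reduced word~$v^I$. By Lemma~\ref{L:Negative}$(ii)$, it contains finitely many letters~$s_q\inv$. Increasing~$t_0$, we may assume that it contains none, for every~$I$.

Put $w_k=u\inv b_k$ and $z_k=w_ky_n$. The paths~$z_k$ decrease strictly. Let $\xi$ be their limit. After discarding finitely many terms, $u$ is a prefix of~$b_k$, and
\begin{equation}
\label{E:Initial}
\ini(w_k)\subseteq J.
\end{equation}
Moreover, each finite initial part of each~$v^I$ is a prefix of~$w_k$ for large~$k$.

\smallskip
\emph{Step 2: $\xi$ avoids~$J$.} Let $I=[p,q]$ be a component of~$J$. We apply Lemma~\ref{L:Ray} to~$v^I$, with $c=d_q(u)$. In its notation, $c_l=d_q(uu_l)$ lies in~$C_q$, so $g_l$ lies in~$N_q$. If $q<n$, then $N_q$ is included in~$C_n$ and is well-ordered. If $q=n$, then the first factor of~$b_k$ is eventually constant, so $(b)$ holds. By~\eqref{E:Factors}, the~$g_l$ are eventual values of factors of~$b_k$. Hence they form a finite set, and they generate a well-ordered monoid by Corollary~\ref{C:Laver}. In both cases, $\tau_I(u_l)$ tends to~$+\infty$.

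Fix~$l\ge1$. For large~$k$, there is an $I$-splitting $w_k=hr$ such that $u_l$ is a prefix of~$h$. The braid~$uh$ is a prefix of~$b_k$, so it lies in~$C$. As $u_l$ contains~$s_q$, Lemma~\ref{L:Negative}$(ii)$ shows that $u_l\inv h$ has an expression in~$A_I$ without~$s_q\inv$. Hence $hy_q\ge u_ly_q$, and therefore $\tau_I(h)\ge\tau_I(u_l)$.

If $\xi$ met~$I$, we would have $\tw_I(z_k)=\tw_I(\xi)$ for large~$k$. Proposition~\ref{P:Gate} would then give $\tw_I(\xi)\ge\tau_I(u_l)-6$ for every~$l$, which is impossible.

\smallskip
\emph{Step 3: there is no negative spiral.} Let $K$ be the set of indices in $[1,n]$ that do not occur in~$\xi$. By Step~2, it includes~$J$. If $z_k$ meets~$K$, let $I_k$ be the component of~$K$ containing its first letter in~$K$, and let $\pi_k$ be its $I_k$-entry. Otherwise, put $\pi_k=z_k$. We claim that $|\pi_k|$ tends to infinity.

If not, there is a subsequence on which $z_k$ meets~$K$, and on which $I_k=I=[p,q]$ and~$\pi_k$ are constant. Since $\xi$ avoids~$I$, the numbers $|\tw_I(z_k)|$ tend to infinity. Since $z_k$ decreases, Lemma~\ref{L:Twist}$(ii)$ shows that $\tw_I(z_k)$ tends to~$-\infty$. Now let $w_k=hr$ be an $I$-splitting. Then $uh$ lies in~$C$, and Lemma~\ref{L:Negative}$(i)$ gives $\rho_I(u)hy_q\ge y_q$. Hence $\tau_I(h)\ge\tau_I(\rho_I(u)\inv)$. By Proposition~\ref{P:Gate},
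$$\tw_I(z_k)\ge\tau_I(\rho_I(u)\inv)-6.$$
The right-hand side does not depend on~$k$. This contradiction proves the claim.

\smallskip
\emph{Step 4: conclusion.} For every $h\in A_K$, the path $hz_k$ begins with~$\pi_k$. This is clear if $z_k$ avoids~$K$. Otherwise, write $h=h'h''$ with $h'\in A_{I_k}$ and $h''\in A_{K\setminus I_k}$. By Lemma~\ref{L:Blocks}, $h''$ acts separately on the $I_k$-blocks of~$z_k$. It fixes those before the first letter in~$I_k$, because they avoid~$K$. So $h''$ preserves the $I_k$-entry, and so does~$h'$ by Lemma~\ref{L:Twist}$(i)$.

Let $w_k=h_kr_k$ be a $K$-splitting. The path $r_ky_n=h_k\inv z_k$ begins with~$\pi_k$, so it converges to~$\xi$ by Step~3. In particular, $r_k$ is nontrivial for large~$k$, and some index~$j$ lies in $\ini(r_k)$ for infinitely many~$k$. We have $j\notin K$, that is, $\xi$ contains~$j$. By Corollary~\ref{C:First}, neither $j-1$ nor~$j+1$ lies in~$K$. So $s_j$ commutes with every letter of~$h_k$, and $j$ lies in $\ini(w_k)$. By~\eqref{E:Initial}, we get $j\in J\subseteq K$, a contradiction.
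\end{proof}

\begin{proof}[Proof of Proposition~B]
Fix $n$ and~$k$. The finite descending sequences in~$C_n$ with $|b_t|\le k+f(t)$ form a finitely branching tree. It has no infinite branch by Theorem~\ref{T:WO}, so it is finite by K\"onig's lemma.
\end{proof}

We record the axioms used so far. The system~$\ACA$ is recalled in the appendix.

\begin{prop}
\label{P:ACA}
For each fixed~$n$, the system~$\ACA$ proves that $C_n$ has no infinite descending sequence.
\end{prop}

\begin{proof}
The results of Sections~\ref{S:Context} and~\ref{S:Action} about finite words and paths are arithmetical statements with finitary proofs. The induction on~$n$ in Theorem~\ref{T:WO} is replaced by a fixed finite number of applications of its inductive step. In this step, and in Lemmas~\ref{L:Ray} and~\ref{L:Narrow}, we take the least available value at each choice. Then every subsequence, limit word, and limit path is arithmetically definable from the given descending sequence. The only further ingredient is Corollary~\ref{C:Laver}. It rests on Higman's lemma, which is provable in~$\ACA$.
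\end{proof}

\section{Long descending sequences and unprovability}
\label{S:Long}

\subsection{The order type of~$C$}

We show that conjugating the next generator acts on order types like $\alpha\mapsto\om^\alpha$.

\begin{defi}
For $n\ge2$ and $\alpha<\om_{n-1}$, we define a braid $e_n(\alpha)$ in~$C_n$. We put $e_2(k)=s_1^k$. For $\alpha=\om^{\alpha_1}+\dots+\om^{\alpha_r}$ with $\om_{n-1}>\alpha_1\ge\dots\ge\alpha_r$ and $r\ge0$, we put
$$e_{n+1}(\alpha)=(c_1s_nc_1\inv)\cdots(c_rs_nc_r\inv),\qquad\text{where }c_i=e_n(\alpha_i).$$
\end{defi}

\begin{prop}
\label{P:Embedding}
If $\alpha<\alpha'<\om_{n-1}$, then $e_n(\alpha)\inv e_n(\alpha')$ is $\sigma_{n-1}$-positive.
\end{prop}

\begin{proof}
This is clear for $n=2$. Assume it for some $n\ge2$, and consider the paths
$$z^-=s_ny_n=y_{n+1}y_{n-1}\inv y_ny_{n+1}\inv y_{n-1},\qquad z^+=y_{n+1}y_{n-1}\inv y_{n+1}.$$
Both are fixed by~$B_{n-1}$, and $z^+$ is fixed by~$s_n$. The path $\sigma_{n-1}z^-$ begins with $y_{n+1}y_{n-2}\inv$. From the definition of the order we read
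$$y_n<z^-<z^+<\sigma_{n-1}z^-.$$
A $\sigma_{n-1}$-positive braid can be written $v\sigma_{n-1}v'$, where $v\in B_{n-1}$, and $v'\in B_n$ has an expression without~$\sigma_{n-1}\inv$. Then $v'z^-\ge z^-$, so $v\sigma_{n-1}v'z^->z^+$. Hence, for $c,c'\in B_n$,
\begin{equation}
\label{E:Separate}
cz^+<c'z^-\quad\text{if $c\inv c'$ is $\sigma_{n-1}$-positive.}
\end{equation}

Let $\alpha$ be as in the definition, with $r\ge1$. We claim that
\begin{equation}
\label{E:Sandwich}
y_n<c_1z^-\le e_{n+1}(\alpha)y_n<c_1z^+.
\end{equation}
Put $g=c_1s_nc_1\inv$ and $z=g\inv e_{n+1}(\alpha)y_n$. We have $y_n\le z<c_1z^+$. This is clear for $r=1$. For $r\ge2$ it follows by induction on~$r$, since $c_2z^+\le c_1z^+$ by~\eqref{E:Separate}. Now $g$ sends $y_n$ to~$c_1z^-$ and fixes~$c_1z^+$, which gives~\eqref{E:Sandwich}.

Let $\alpha<\alpha'<\om_n$. Cancelling their common initial terms, we may assume that $\alpha=0$ or that the leading exponents satisfy $\alpha_1<\alpha'_1$. Then \eqref{E:Separate} and~\eqref{E:Sandwich} give $e_{n+1}(\alpha)y_n<e_{n+1}(\alpha')y_n$. We conclude by~\eqref{E:Compare}.
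\end{proof}

\begin{proof}[Proof of Theorem~A]
The monoid~$C_n$ is well-ordered by Theorem~\ref{T:WO}. Its type is at least~$\om_{n-1}$ by Proposition~\ref{P:Embedding}. Its order is primitive recursive by~\eqref{E:Compare}, so Proposition~\ref{P:ACA} and Gentzen's theorem show that its type is less than~$\eps_0$. If $c\in C_n$ and $b\in C\setminus C_n$, then $c\inv b$ is $\sigma_i$-positive for some $i\ge n$, by Lemma~\ref{L:Structure}. So the~$C_n$ are initial segments of~$C$. Hence $C$ is well-ordered, and its type is $\sup_n\om_n=\eps_0$.
\end{proof}

\begin{rema}
The monoid~$C$ does not contain all positive braids, but the set $B_\infty^+C$ does. It is also well-ordered, of type~$\eps_0$. Indeed, it is the union of the initial segments $B_n^+C_n$, and Corollary~\ref{C:Laver} shows, within~$\ACA$, that each of them is well-ordered.
\end{rema}

\subsection{The unprovability results}

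We start with a long descending sequence of ordinals and slow it down by inserting short braids. This is the usual technique for principles of this kind~\cite{Smi,Wei,CDW}.

\begin{prop}
\label{P:Unprov}
The system $\IS{n-2}$ does not prove $\WO_\id(n)$ for $n\ge3$, and does not prove $\WO_{\lg_2}(n)$ for $n\ge5$.
\end{prop}

\begin{proof}
Fix~$n$, and let $f$ be $\id$ or~$\lg_2$. For $x\ge1$, put $\alpha_0=\om_{n-1}[x]$ and $\alpha_j=\alpha_{j-1}[x+j]$, stopping at~$0$. This descending sequence has $H_{\om_{n-1}}(x)-x$ terms.

The \emph{width} of an ordinal is the largest number of terms, counted with repetitions, in its Cantor normal form or in that of one of its iterated exponents. Passing from $\alpha$ to~$\alpha[y]$ increases the width by at most~$y$. So $\alpha_j$ has width at most $(x+j+1)^2$. If $\alpha$ has width at most~$D$, where $D\ge1$, an induction on~$n$ gives $|e_n(\alpha)|\le(3D)^{n-1}$. Hence
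\begin{equation}
\label{E:Length}
|e_n(\alpha_j)|\le12^n\bigl((x+1)^{2n}+j^{2n}\bigr).
\end{equation}

Put $\ell_j=2j^{2n+1}$. We choose a set $X_j\subseteq C_{n-1}$ of braids of length at most~$\ell_j$. For $f=\id$, we take $X_j=\{s_1^i\mid0\le i\le\ell_j\}$. For $f=\lg_2$, we take all products of $\ell_j/2$ words from the list
$$s_1s_1,\quad s_1s_2,\quad s_2s_1,\quad s_2s_2,\quad s_3s_2.$$
These products are positive words in which $s_3$ is never followed by~$s_1$. So they represent $5^{\ell_j/2}$ distinct braids of~$C_4$.

For $j=0,1,\dots$ in turn, list the braids $e_n(\alpha_j)c$, where $c$ runs through~$X_j$ in decreasing order. By Proposition~\ref{P:Embedding}, we obtain a descending sequence $b_0>b_1>\cdots$ in~$C_n$. Its $j$th part starts at the index $t_j=\sum_{i<j}\mathrm{card}(X_i)$, which does not depend on~$x$.

For large~$j$ we have $f(t_j)\ge1.1\,\ell_j$. For $f=\id$, this is because $t_j$ has order~$j^{2n+2}$. For $f=\lg_2$, it is because $\log_2\sqrt5>1.1$ and $\ell_{j-1}/\ell_j$ tends to~$1$. So there is a constant~$a$ such that $12^nj^{2n}+\ell_j\le a+f(t_j)$ for all~$j$. With~\eqref{E:Length}, we obtain for all~$t$
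$$|b_t|\le k(x)+f(t),\qquad\text{where }k(x)=a+12^n(x+1)^{2n}.$$

Let $m(k)$ be the least witness for~$k$ in $\WO_f(n)$. We have shown that $m(k(x))+x\ge H_{\om_{n-1}}(x)$ for all $x\ge1$. If $\IS{n-2}$ proved $\WO_f(n)$, then the function $x\mapsto m(k(x))+x+1$ would be provably total in~$\IS{n-2}$. It would be eventually dominated by~$H_{\om_{n-1}}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~B]
$(i)$ By Proposition~\ref{P:ACA} and K\"onig's lemma, $\ACA$ proves $\WO_\id(n)$ for each fixed~$n$. By conservativity, so does~$\PA$. Unprovability in~$\IS{n-2}$ is part of Proposition~\ref{P:Unprov}.

$(ii)$ A proof of~$\WO_\id$ in~$\PA$ would be a proof in~$\IS d$ for some $d\ge3$. It would yield $\WO_\id(d+2)$, contradicting~$(i)$.
\end{proof}

\subsection{The phase transition}

It remains to check that, below a logarithmic bound, there are too few short braids to form a long sequence.

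\begin{proof}[Proof of Theorem~C]
$(i)$ Consider a braid of~$C_n$ of length~$\ell$, and a reduced word for it whose sequence of indices $(i_1,\dots,i_\ell)$ is lexicographically least. We have $i_{t+1}\ge i_t-1$, for otherwise a commutation would give a smaller sequence. So the numbers $i_t+2t$ increase strictly and lie in $[1,n+2\ell]$. There are thus at most $2^{n+2\ell}$ sequences of indices, and $2^\ell$ choices of signs. Hence $C_n$ has at most $2^{n+1}8^\ell$ elements of length at most~$\ell$.

A descending sequence $b_0>\dots>b_m$ with $m\ge1$ and $|b_t|\le k+\lg_{10}(t)$ must therefore satisfy
$$m<2^{n+1}\,8^{k+1}\,m^{\log_{10}8}.$$
As $\log_{10}8<1$, this bounds~$m$ by an exponential function of $n$ and~$k$. This counting argument can be carried out in~$\IS1$.

$(ii)$ This follows from Proposition~\ref{P:Unprov} in the same way as Theorem~B$(ii)$.
\end{proof}

\subsection{Further questions}

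We have not determined the exact order type of~$C_n$. We expect that it is less than~$\om_n$, and that $\WO_\id(n)$ is provable in~$\IS{n-1}$. Each new strand would then cost exactly one quantifier in the induction scheme. We also do not know the exact base, between $2$ and~$10$, at which the transition of Theorem~C occurs.

One can also close the set of all positive pure braids under products and combing. The resulting monoid includes~$C$. Is it well-ordered? Our proof uses the prefixes and splittings of a right-angled Artin group, and we know no substitute for them in the whole pure braid group.

\section*{Appendix: The facts used from logic}

\subsection*{Fragments of arithmetic}

The system~$\IS d$ is $\PA$ with induction restricted to $\Sigma_d$ formulas, so $\PA$ is the union of these systems. A function is provably total in a system if its graph has a $\Sigma_1$ definition for which the system proves that every argument has a value.

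Ordinals below $\eps_0=\sup_k\om_k$ are written in Cantor normal form. Their fundamental sequences are given by $(\gamma+1)[x]=\gamma$, by $(\gamma+\om^{\delta+1})[x]=\gamma+\om^\delta\cdot x$, and by $(\gamma+\om^\delta)[x]=\gamma+\om^{\delta[x]}$ for limit~$\delta$. We use the Hardy functions in the form given in~\cite{CDW}:
$$H_\alpha(x)=x+\min\{t\mid\alpha[x][x+1]\cdots[x+t-1]=0\}.$$
For $d\ge1$, every function that is provably total in~$\IS d$ is eventually dominated by~$H_{\om_{d+1}}$, see~\cite{FaW}.

\subsection*{Arithmetical comprehension}

The system~$\ACA$ has variables for sets of integers. Its axioms provide induction for sets, and the existence of every set that is arithmetically definable from given sets. It proves K\"onig's lemma and Higman's lemma, and it proves the same arithmetical sentences as~$\PA$~\cite{Sim}. We use Gentzen's theorem~\cite{Gen} in its usual form for this system: if $\ACA$ proves that a primitive recursive linear order has no infinite descending sequence, then the order type is less than~$\eps_0$.

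\end{document}
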